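\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\ty}{\tilde y}
\newcommand{\tw}{\widetilde W}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\res}{res}

\begin{document}
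\title[Extended affine Weyl groups with an arbitrary marked node]
{Extended affine Weyl groups with an arbitrary marked node: existence and
non-existence of Frobenius manifold structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D45; Secondary 20F55}
\keywords{extended affine Weyl group, Frobenius manifold, Hurwitz space,
LG superpotential}

\begin{abstract}
We determine, for every irreducible reduced root system and every marked node,
whether the orbit space of the extended affine Weyl group carries an algebraic
Frobenius manifold structure with the natural intersection form. Such a
structure always exists on a finite covering of a Zariski open subset, and it
has a Landau--Ginzburg superpotential. The covering can be dispensed with
exactly when the root system is not of type $E$ or the marked node is the
trivalent one. We also classify the polynomial unity vector fields. This
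answers a question of Dubrovin--Zhang and Slodowy, which
Dubrovin--Strachan--Zhang--Zuo left open for the exceptional root systems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Dubrovin and Zhang \cite{DZ} enlarged the affine Weyl group of a root system by
a translation attached to a node of the Dynkin diagram, and made the orbit
space of the enlarged group into a Frobenius manifold. Outside type $A$ they
used one particular node, now called the canonical one. Slodowy \cite{Sl}
deduced from results of Looijenga \cite{Lo} and Wirthm\"uller \cite{Wi} that
the underlying Chevalley theorem does not depend on this choice. Both
\cite{DZ} and \cite{Sl} ask whether the same is true of the Frobenius
structure.

Dubrovin, Strachan, Zhang and Zuo \cite{DSZZ} showed that it is true in types
$B$, $C$ and $D$, and posed the exceptional types as an open problem. Since
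then Brini \cite{Br} and Brini--van Gemst \cite{BvG} have found
Landau--Ginzburg (LG) superpotentials for all Dynkin types, and the
discriminant strata and almost dual structures have been studied further
\cite{BvG2,Ma}. For the exceptional types these papers use the canonical node.
Jiang, Liu, Tian and Zhang \cite{JLTZ} work with an arbitrary dominant weight,
but their structures live on orbit spaces of unextended affine Weyl groups and
have a non-flat unity. To our knowledge the problem of \cite{DSZZ} has
remained open.

We solve it here for all root systems. The answer depends on the space on which
the structure is required to live, and we treat three cases:
\begin{itemize}
\item a finite covering of a Zariski open subset of the orbit space;
\item a Zariski open subset of the orbit space itself;
\item a Zariski open subset, with a unity vector field that is polynomial on
the whole orbit space.
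\end{itemize}

\subsection{The main results}

Let $R$ be an irreducible reduced root system in an $l$-dimensional Euclidean
space $V$, with Weyl group $W$ and coroot lattice $Q^\vee$. The simple roots
$\al_j$ and the fundamental weights $\om_j$ are normalized and numbered as in
\cite{Bo}. In particular the trivalent node of $E_l$ is the node $4$. Fix a
node $k$ and put $d_j=(\om_j,\om_k)$.

We use variables $(\xi,\tau)\in V_\C\oplus\C$, which are $2\pi\ii$ times the
variables $(\mathbf x,x_{l+1})$ of \cite{DSZZ}. The group $\tw^{(k)}(R)$ is
generated by $W_a=W\ltimes 2\pi\ii Q^\vee$, acting on $\xi$, and by
\[
(\xi,\tau)\mapsto(\xi+2\pi\ii\gamma\om_k,\ \tau-2\pi\ii\gamma).
\]
Here $\gamma=2$ if $(\al_k,\al_k)=1$, and $\gamma=1$ otherwise. The functions
$y_j=\sum_{\mu\in W\om_j}\ee^{(\mu,\xi)}$ are global coordinates on
$V_\C/W_a\cong\C^l$. The \emph{orbit space} $\M=\M^{(k)}(R)$ is the affine
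space with coordinates
\[
\ty_j=\ee^{d_j\tau}y_j\quad(1\le j\le l),\qquad \ty_{l+1}=\ee^{\tau/\gamma}.
\]
The invariant flat metric
\begin{equation}\label{metric}
g=-(d\xi,d\xi)+d_k\,d\tau^2
\end{equation}
induces a bilinear form $g^{-1}$ on the cotangent bundle of $\M$.

\begin{de}
Let $U$ be a non-empty variety with an \'etale map to
$\M\setminus\{\ty_{l+1}=0\}$. A Frobenius manifold structure on $U$, in the
sense of \cite{Du}, is \emph{admissible} if its metric $\eta$ and its
multiplication are algebraic tensors, its intersection form is $g^{-1}$, and
its Euler vector field is $E=\kappa\,\p_\tau$ for a constant $\kappa\ne0$. It
is \emph{normalized} if moreover $\kappa=1/d_k$.
\end{de}

An admissible structure has charge $1$, because $\p_\tau$ preserves $g$. It is
not assumed to be semisimple. The structures of \cite{DZ} and of
\cite[Main Theorem 1]{DSZZ} are normalized.

\begin{Mthm}\label{mt1}
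For every $R$ and every $k$, some finite unramified covering of a Zariski open
subset of $\M^{(k)}(R)$ carries a normalized semisimple structure with the
following properties.
\begin{enumerate}
\item There are flat coordinates $t,t^1,\dots,t^{l-1},\tau$, with $t$ and the
$t^a$ algebraic functions on $\M$, in which
\[
e=\frac{\p}{\p t},\qquad
E=t\frac{\p}{\p t}+\sum_{a=1}^{l-1}\tilde d_a t^a\frac{\p}{\p t^a}
+\frac1{d_k}\frac{\p}{\p\tau}.
\]
The $\tilde d_a$ are the exponents of the components of the Dynkin diagram with
the node $k$ removed, each divided by the Coxeter number of its component.
\item The flat coordinates of the pencil $g^{-1}-\lm\eta^{-1}$, as functions of
$\lm$, have monodromy group generated by $W$ and the translation by
$2\pi\ii\al_k^\vee$. This group is $W_a$ if $R$ is simply laced or $\al_k$ is
long.
\item The structure has an LG superpotential, which is a Galois covering of
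$\mathbb P^1$ with group $W$.
\end{enumerate}
\end{Mthm}

\begin{Mthm}\label{mt2}
Some non-empty Zariski open subset of $\M^{(k)}(R)$ carries an admissible
structure if and only if $R$ is not of type $E$ or $k=4$.

For $R=E_l$ and $k=4$, the unity of any such structure is a constant multiple
of the pull-back of the Dubrovin--Zhang field $\p/\p\ty_4$ by a map
$(\xi,\tau)\mapsto(N\xi,\pm N\tau)$, with $N$ a positive integer.
\end{Mthm}

Call the node $k$ \emph{maximal} if $d_j\le d_k$ for all $j$. By the tables in
\cite{Bo}, the maximal nodes are:
\begin{itemize}
\item all nodes of $A_l$, $C_l$, $B_2$ and $D_4$;
\item the nodes $k\le l-1$ of $B_l$ and $k\le l-2$ of $D_l$;
\item the node $4$ of $E_l$, and the node $2$ of $F_4$ and of $G_2$.
\end{itemize}

\begin{Mthm}\label{mt3}
Some non-empty Zariski open subset of $\M^{(k)}(R)$ carries a normalized
structure whose unity is a polynomial vector field on $\M^{(k)}(R)$ if and only
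if $k$ is maximal, or $R=F_4$ and $k\in\{1,4\}$.

Up to a constant factor, such a unity is unique in types $A,E,F,G$. In types
$B,C,D$ it is, up to a constant factor and an isomorphism of marked diagrams,
one of the fields found in \cite{DSZZ}.
\end{Mthm}

Main Theorem \ref{mt1} is proved in Section \ref{sec2}. The construction is an
equivariant version of Dubrovin's Frobenius structure on Hurwitz spaces with a
primary differential of the third kind \cite[Lecture 5]{Du}. For the canonical
node, the spectral curves of \cite{Br,BvG} are obtained by shifting $\ty_k$ by
the spectral parameter. We start instead from the branching data of the curve,
which make sense for any node. The idea of attaching algebraic Frobenius
manifolds to factorizations into reflections comes from Dubrovin's conjecture
on finite Coxeter groups; see \cite{DLM} for an account.

In Section \ref{sec3} we derive a differential equation for the unity and find
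the leading term of its polynomial solutions. Main Theorems \ref{mt3} and
\ref{mt2} are then proved in Sections \ref{sec4} and \ref{sec5} respectively.

\section{Frobenius manifold structures on coverings of the orbit space}
\label{sec2}

Nothing in this section changes if the inner product on $V$ is multiplied by a
positive rational number.

\subsection{A family of Galois coverings}

Let $\beta_1,\dots,\beta_{l-1}$ be linearly independent roots orthogonal to
$\om_k$, and put $\beta_l=\beta_{l+1}=\al_k$. Let $s_i$ be the reflection in
$\beta_i$. We assume that the group $K\subset W$ generated by the $s_i$ is
irreducible on $V$. The \emph{standard choice} for
$\beta_1,\dots,\beta_{l-1}$ is the set of simple roots other than $\al_k$, and
then $K=W$. The element
\[
w=s_1\cdots s_{l+1}=s_1\cdots s_{l-1}
\]
has fixed space $\R\om_k$ by \cite[Lemmas 2 and 3]{Ca}. Let $h$ be its order.

Consider connected Galois coverings $\lm:C\to\mathbb P^1$ with group $K$,
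unramified away from $\infty$ and distinct points $u_1,\dots,u_{l+1}\in\C$. We
prescribe the monodromy $s_i$ along the $i$-th loop of a standard system, so
that the monodromy along a large circle is $w$. By the Riemann existence
theorem (see \cite{RW}), these coverings form an algebraic family of smooth
projective curves over a connected finite unramified covering $H$ of the
configuration space of the $u_i$. We replace $H$ by a further such covering
whenever convenient. Thus we may fix a section $P_\infty$ over $\lm=\infty$
with stabilizer $\langle w\rangle$, and a local parameter $\lm^{-1/h}$ there.

A $V_\C$-valued function or differential $\phi$ on $C$ is \emph{equivariant}
if $\sigma^*\phi=\sigma\phi$ for all $\sigma\in K$. An equivariant function
without poles is a $K$-invariant constant, and hence zero.

\begin{lem}\label{lem-phi}
There is a unique equivariant differential $\phi$ on $C$ whose only poles are
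simple poles over $\lm=\infty$, and whose polar part at $P_\infty$ is that of
$d_k^{-1}\om_k\,d\log\lm$. It has a primitive $\xi$ whose monodromy, as a
function of $\lm$, is independent of $u$ and is generated by $K$ and the
translation by $2\pi\ii\al_k^\vee$.
\end{lem}

\begin{proof}
The prescribed residues have a $K$-invariant sum, which is therefore zero. So
some differential has these residues, and we average it over $K$.

Take any equivariant differential that is holomorphic over $\lm\neq\infty$, and
a primitive $\xi$ of it. The monodromy of $\xi$ around $u_i$ is an affine
involution with linear part $s_i$. It is therefore the reflection in a
hyperplane $(\beta_i,\xi)=\varrho_i$. Since $\beta_1,\dots,\beta_l$ is a basis,
we can choose the constant of integration so that
$\varrho_1=\dots=\varrho_l=0$. The last two reflections then compose to the
translation by $\pm\varrho_{l+1}\al_k^\vee$. Hence $(\om_k,\xi)$ changes by
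$\pm\varrho_{l+1}$ along a large circle.

For $\phi$ this gives $\varrho_{l+1}=\pm2\pi\ii$, which proves the statement on
the monodromy. For a holomorphic equivariant differential it gives
$\varrho_{l+1}=0$. The primitive is then single-valued on $C$, so the
differential vanishes. This proves uniqueness.
\end{proof}

We expand the primitive at $P_\infty$ as
\begin{equation}\label{expansion}
\xi=\frac{\om_k}{d_k}\log\lm-\tau\,\om_k+\xi_\infty+\sum_{m\ge1}a_m\lm^{-m/h},
\qquad (\xi_\infty,\om_k)=0 .
\end{equation}
This defines $\tau$ locally on $H$. The monodromy along a large circle is a
fixed affine map with linear part $w$, and $1-w$ is invertible on
$\om_k^\perp$. It follows that $\xi_\infty$ is constant and that
\begin{equation}\label{eigen}
w\,a_m=\ee^{-2\pi\ii m/h}a_m .
\end{equation}

All these objects are algebraic. By uniqueness, $\phi$ depends algebraically on
the point of $H$, and so do the $a_m$. The function $F_j=\ee^{(\om_j,\xi)}$ is
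meromorphic on $C$, and its divisor is a fixed combination of the sections over
$\infty$. Hence $F_j(P)/F_j(P')$ depends algebraically on $P$, $P'$ and the
point of $H$. Since $\sum_{\sigma\in K}\sigma\om_j=0$, we have
$\prod_\sigma F_j(\sigma P)=1$, and so
\[
F_j(P)^{|K|}=\prod_{\sigma\in K}F_j(P)/F_j(\sigma P).
\]
Thus, after a covering of $H$, each $F_j$ is an invertible regular function on
the part $\lm\ne\infty$ of the family. Also
$\ee^{-d_k\tau}=(F_k/\lm)(P_\infty)$. After another covering, $\ee^{d_j\tau}$
and $\ee^{\tau/\gamma}$ are regular on $H$.

The functions $\ty_j(\lm)=\ee^{d_j\tau}y_j(\xi(\lm))$ are single-valued and
entire in $\lm$. By \eqref{expansion},
\begin{equation}\label{growth}
\ty_j(\lm)=\lm^{d_j/d_k}\,(c_j+o(1)),\qquad \lm\to\infty,
\end{equation}
where the $c_j$ are constants and $c_k=1$. So they are polynomials in $\lm$.
Evaluating at $\lm=0$, we obtain a morphism
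\[
\Pi=\big(\ty_1(0),\dots,\ty_l(0),\ee^{\tau/\gamma}\big):H\to\M .
\]

\subsection{The flat pencil of metrics}

Put $\p_i=\p/\p u_i$, $e=\sum\p_i$ and $E=\sum u_i\p_i$. Derivatives of $\xi$
along $H$ are taken at fixed $\lm$.

\begin{lem}\label{lem-pencil}
We have
\begin{gather}
(e+\p_\lm)\xi=0,\qquad (E+\lm\p_\lm)\xi=0,\qquad e(\tau)=0,\qquad
E(\tau)=1/d_k,\label{homog}\\
-(d\xi,d\xi)+d_k\,d\tau^2=\sum_{i=1}^{l+1}\frac{\p_i\tau}{u_i-\lm}\,du_i^2 .
\label{pencil}
\end{gather}
None of the functions $\p_i\tau$ vanishes identically.
\end{lem}

\begin{proof}
At a ramification point over $u_i$ we use the parameter
$z=\sqrt{2(\lm-u_i)}$. The map $z\mapsto-z$ acts on $\xi$ by a reflection, with
unit normal $n$ say. Therefore $\xi=\xi|_{z=0}+\psi_i z\,n+O(z^2)$ for a
function $\psi_i(u)$.

As the monodromy is constant, $\p_j\xi$ is a single-valued equivariant function
on $C$. It is holomorphic over $\infty$, with value $-(\p_j\tau)\om_k$ at
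$P_\infty$. At the ramification point we have
\begin{equation}\label{rauch}
\p_j\xi=-\delta_{ij}\psi_i\,n/z+O(1),\qquad \p_\lm\xi=\psi_i\,n/z+O(1).
\end{equation}
Hence $(e+\p_\lm)\xi$ and $(E+\lm\p_\lm)\xi$ have no poles, and so they vanish.
Their values at $P_\infty$ give the rest of \eqref{homog}.

The function $Q_{ij}=-(\p_i\xi,\p_j\xi)+d_k\,\p_i\tau\,\p_j\tau$ is
$K$-invariant. So it is a rational function of $\lm$, and it vanishes at
infinity. For $i\ne j$ it is even in $z$ and has at most a simple pole in $z$.
It thus has no pole, and $Q_{ij}=0$. For $i=j$, \eqref{rauch} gives
$Q_{ii}=\psi_i^2/(2(u_i-\lm))$. By \eqref{homog} we have $(E-\lm e)\xi=0$, and
therefore $\sum_j(u_j-\lm)Q_{ij}=\p_i\tau$. This proves \eqref{pencil}, with
\begin{equation}\label{egorov}
\p_i\tau=\psi_i^2/2 .
\end{equation}

Suppose that $\psi_i\equiv0$. Then $\p_i\xi$ has no poles, so it vanishes. The
function $(n,\xi)$ is a constant plus an odd function of $z$. This odd function
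is not zero, since otherwise $(n,\phi)=0$ on $C$, and the irreducibility of $K$
would give $\phi=0$. Let $b(u)z^{2r+1}$ be its first term with
$b\not\equiv0$. Then $\p_i(n,\xi)=-(2r+1)b\,z^{2r-1}+\cdots$ is not zero, a
contradiction.
\end{proof}

We use the following form of the description of semisimple Frobenius manifolds
in \cite[Lecture 3]{Du}. Suppose that $\eta=\sum(\p_i\tau)\,du_i^2$ is
non-degenerate and flat, and that $e(\tau)$ and $E(\tau)$ are constant. Then
$\eta$ and the multiplication $\p_i\cdot\p_j=\delta_{ij}\p_i$ form a Frobenius
structure of charge $1$ with unity $e$ and Euler field $E$. Its intersection
form is inverse to $\sum(\p_i\tau)\,du_i^2/u_i$.

\begin{proof}[Proof of Main Theorem \ref{mt1}]
The metric $\eta=\sum(\p_i\tau)\,du_i^2$ is algebraic, and by Lemma
\ref{lem-pencil} it is non-degenerate on a non-empty Zariski open subset of
$H$. Insert \eqref{expansion} into \eqref{pencil} and compare the coefficients
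of $\lm^{-1}$. This gives
\begin{equation}\label{flat}
\eta=2\,dt\,d\tau+\sum_{m=1}^{h-1}(da_m,da_{h-m}),\qquad t=-(\om_k,a_h).
\end{equation}
By \eqref{eigen}, the vectors $a_1,\dots,a_{h-1}$ lie in distinct eigenspaces
of $w$, whose sum is $\om_k^\perp\otimes\C$. So they have $l-1$ components
$t^1,\dots,t^{l-1}$ in all. Thus \eqref{flat} expresses $\eta$, with constant
coefficients, through $l+1$ functions. Where $\eta$ is non-degenerate, these
functions are local coordinates and $\eta$ is flat. The criterion above now
yields a Frobenius structure.

At $\lm=0$, \eqref{pencil} says that its intersection form is the pull-back of
$g^{-1}$ under $\Pi$, and \eqref{homog} says that $E=d_k^{-1}\p_\tau$. The
right side of \eqref{pencil} is generically non-degenerate, so $\Pi$ is
dominant and generically finite. We restrict it over a small enough Zariski
open subset of $\M$ and obtain a finite unramified covering with a normalized
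structure.

From \eqref{homog} we get $E(a_m)=\frac mh a_m$, $e(a_m)=0$ for $m<h$, and
$e(t)=1$. So the numbers $\tilde d_a\in(0,1)$ are determined by the condition
that $\ee^{-2\pi\ii\tilde d_a}$ are the eigenvalues of $w$ on $\om_k^\perp$.
For the standard choice, $w$ is a Coxeter element of the diagram with the node
$k$ removed, which proves (1). By \eqref{pencil}, $(\xi(\lm),\tau)$ are flat
coordinates of the pencil, so (2) follows from Lemma \ref{lem-phi}. Assertion
(3) is the next proposition.
\end{proof}

\subsection{LG superpotentials and examples}

\begin{prop}
Let $v\in V$ be orthogonal to no root, and put $\varphi=(v,\xi)$. With
derivatives taken at fixed $\varphi$,
\[
\eta(\p',\p'')=\frac{l}{|K|\,(v,v)}\sum_{|\lm|<\infty}\res_{d\lm=0}
\frac{\p'(\lm\,d\varphi)\,\p''(\lm\,d\varphi)}{d\lm}.
\]
The same formula with $\log\lm$ in place of $\lm$ gives $g$. The canonical
coordinates are the finite critical values of $\lm$.
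\end{prop}

\begin{proof}
At a ramification point over $u_i$ we have $\p_j\lm=\delta_{ij}$ and
$\res(d\varphi^2/d\lm)=\psi_i^2(v,n)^2$. There are $|K|/2$ such points, and
$\sum_\sigma(v,\sigma n)^2=|K|(v,v)/l$ by irreducibility. Now apply
\eqref{egorov}. Passing to $\log\lm$ divides the contribution of $u_i$ by
$u_i$.
\end{proof}

\begin{cor}\label{cor-max}
If $k$ is maximal, the structure descends to a Zariski open subset of $\M$, and
its unity is $e=-\sum_{d_j=d_k}c_j\,\p/\p\ty_j$.
\end{cor}

\begin{proof}
By \eqref{growth}, each $\ty_j(\lm)$ has degree at most one, and
$e(\ty_j)=-\p_\lm\ty_j$ by \eqref{homog}. This gives the formula for $e$. Hence
$\eta^{-1}=\Lie_eg^{-1}$ descends. So does the operator $g^{-1}\eta$ of
multiplication by $E$, which has distinct eigenvalues $u_i$. Multiplication by
a vector $X$ is the unique polynomial in this operator that sends $e$ to $X$,
so it descends too.
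\end{proof}

\begin{ex}
The standard choice gives the degrees $\frac18(1,3,4,5,7)$ for $(E_6,1)$, and
$\frac1{18}(1,5,7,9,11,13,17)$ for $(E_8,8)$. For $(C_l,k)$ and $0<m<l-k$ one
can also choose the $\beta_i$ so that $w$ is a signed permutation with a
positive $k$-cycle and negative cycles of lengths $m$ and $l-k-m$. This
reproduces the degrees of the manifolds $\M_{k,m}(C_l)$ of \cite{DSZZ}.
\end{ex}

\section{The equation for the unity vector field}\label{sec3}

Let $G$ be the constant contravariant metric on $V_\C$ with
$G(d(\mu,\xi),d(\nu,\xi))=(\mu,\nu)$. Thus
$g^{-1}=-G+d_k^{-1}\p_\tau\otimes\p_\tau$. Let $T$ be the algebraic torus
$V_\C/2\pi\ii Q^\vee$.

\begin{lem}\label{lem-eq}
Suppose that a Zariski open subset of $\M$ carries an admissible structure.
Then $\kappa\in\Q$, and the unity is $e=\ee^{-\tau/\kappa}\ep$, where $\ep$ is
a non-zero $W$-invariant rational vector field on $T$. It satisfies
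\begin{equation}\label{main}
\Lie_\ep^2G=2D\,\ep\otimes\ep
\end{equation}
with $D=1/(\kappa^2d_k)$.
\end{lem}

\begin{proof}
On any Frobenius manifold we have $[E,e]=-e$, $\Lie_eg^{-1}=\eta^{-1}$,
$\Lie_e\eta=0$ and $g(E,\cdot)=\eta(e,\cdot)$. The last identity shows that
$\kappa d_k\,e(\tau)=\eta(e,e)$, which is constant. Since
$E(e(\tau))=-e(\tau)$, this constant is zero. Then $[E,e]=-e$ gives
$e=\ee^{-\tau/\kappa}\ep(\xi)$. The components of $e$ are rational in the
$\ee^{(\om_j,\xi)}$ and in a root of $\ee^\tau$. Hence $\kappa$ is rational and
$\ep$ is a rational field. Finally, $[e,\p_\tau]=e/\kappa$, so
\[
0=\Lie_e^2g^{-1}
=\ee^{-2\tau/\kappa}\Big(-\Lie_\ep^2G+\frac2{\kappa^2d_k}\,\ep\otimes\ep\Big).
\qedhere
\]
\end{proof}

From now on we study \eqref{main} for an arbitrary constant $D\ne0$. We first
solve it in one variable.

\begin{lem}\label{lem-ode}
Let $b\in V$ be a unit vector, let $p\in V$ be orthogonal to $b$, and put
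$x=(b,\xi)$ and $M^2=D-(p,p)$. Let $\ep=\ee^{(p,\xi)}Y(x)$ be a non-zero
meromorphic solution of \eqref{main}. Write $Y=A+Bb$ with $(A,b)=0$.
\begin{enumerate}
\item If $Y=\ee^{mx}Y_0$ with $Y_0$ constant, then $m^2=M^2$.
\item If $M\neq0$, then either $Y=\ee^{\pm Mx}Y_0$ with $Y_0$ constant, or
$A=0$ and $(1/B)''=M^2/B$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X\odot Y=X\otimes Y+Y\otimes X$. Then
$\Lie_\ep G=-\ee^{(p,\xi)}(Y\odot p+Y'\odot b)$. Differentiating once more, we
find that \eqref{main} is equivalent to
\[
Y'\odot Y'-M^2\,Y\odot Y+\big((p,A')Y-(p,A)Y'+B'Y'-BY''\big)\odot b=0 .
\]
For $Y=\ee^{mx}Y_0$ the bracket vanishes, which gives (1).

The component in $b^\perp\otimes b^\perp$ is $A'\otimes A'=M^2A\otimes A$. If
$A\ne0$, then $A'=\pm MA$, and the component in $b^\perp\otimes b$ becomes
$3A'B'=3M^2AB$. Hence $B'=\pm MB$, with the same sign. If $A=0$, the remaining
component is $2B'^2-BB''=M^2B^2$, that is, $(1/B)''=M^2/B$.
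\end{proof}

We give a monomial $y^\nu=\prod y_j^{\nu_j}$ the \emph{weight}
$\nu=\sum\nu_j\om_j$, and the field $y^\nu\p/\p y_j$ the weight $\nu-\om_j$. We
write $\mu\preceq\nu$ if $\nu-\mu\in\sum\R_{\ge0}\al_i$.

Let $v\in V$ be dominant. The \emph{leading part} $f^v$ of a function or tensor
$f$ is the non-zero limit of $\ee^{-as}f(\xi+sv)$ as $s\to+\infty$, for the
appropriate $a$. Let $J=\{j:(\al_j,v)=0\}$, and let $R_J\subset V_J$ be the
root system generated by the $\al_j$ with $j\in J$. Write
$\mu=\bar\mu+\mu^\perp$ for the decomposition $V=V_J\oplus V_J^\perp$. Then
\begin{equation}\label{lead}
y_i^v=\ee^{(\om_i,\xi)}\quad(i\notin J),\qquad
y_j^v=\ee^{(\om_j^\perp,\xi)}\,\bar y_j\quad(j\in J),
\end{equation}
where the $\bar y_j$ are the basic invariants of $R_J$.

The functions \eqref{lead} are independent. So the leading part of a polynomial
function or vector field is obtained by keeping the monomials whose weight has
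the largest pairing with $v$, and replacing $y$ by $y^v$. Equation \eqref{main}
is invariant under translations and under scaling of $\ep$. Therefore leading
parts of solutions are solutions.

\begin{prop}\label{prop-vertex}
Let $\ep\ne0$ be a polynomial vector field in $y_1,\dots,y_l$ satisfying
\eqref{main}. Then there is a node $r$ with $D=(\om_r,\om_r)$ such that, after
multiplying $\ep$ by a constant,
\begin{equation}\label{vertex}
\ep=\frac{\p}{\p y_r}+\text{monomials of weight}\prec-\om_r .
\end{equation}
Moreover, $\ep=\p/\p z_r$ in polynomial coordinates of the form
\[
z_j=y_j+\text{monomials of weight}\prec\om_j .
\]
In these coordinates $G(dz_i,dz_j)$ has degree at most $1$ in $z_r$ for
$(i,j)\ne(r,r)$, and $G(dz_r,dz_r)$ has degree $2$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the polyhedron obtained from the convex hull of the weights
of $\ep$ by adding the cone $-\sum\R_{\ge0}\al_i$. Each bounded face of
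$\mathcal N$ is cut out by a strictly dominant $v$. For such $v$ we have
\[
(y^\nu\p/\p y_j)^v=\ee^{(\nu-\om_j,\xi)}\al_j^\vee .
\]
A vertex $\mu$ thus gives a solution $\ee^{(\mu,\xi)}X$ with $X\ne0$ constant.
By Lemma \ref{lem-ode}(1), $(\mu,\mu)=D$.

Suppose that $\mathcal N$ has a bounded edge. Its ends have the same length, so
they are $p\pm Mb$ with $p,b,M$ as in Lemma \ref{lem-ode} and $M\neq0$. The
corresponding $Y$ is a finite sum of at least two exponentials. By Lemma
\ref{lem-ode}(2), $A=0$ and $1/B$ is also a finite sum of exponentials, which
is impossible. Hence $\mathcal N$ has a single vertex $\mu$, and all weights of
$\ep$ are $\preceq\mu$.

Since $D\ne0$, there is an $i$ with $(\mu,\al_i)\ne0$. Take
$v=\sum_{j\ne i}\om_j$ and $b=\al_i/|\al_i|$, and write $\mu=p+mb$ with
$p\perp b$. Then $m^2=M^2\neq0$. By \eqref{lead}, $\ep^v$ has the form
$\ee^{(p,\xi)}Y(x)$ and is invariant under the reflection in $\al_i$. So $A$ is
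even and $B$ is odd, and $Y$ is not a single exponential. By Lemma
\ref{lem-ode}(2), $Y$ is a multiple of $b/\sinh mx$. On the other hand,
$Y\sim\ee^{mx}X$ as $x\to+\infty$. Therefore $m<0$, and $X$ is proportional to
$\al_i$.

The last property shows that $i$ is unique; call it $r$. It also shows that the
only monomial of weight $\mu$ in $\ep$ is $y^{\mu+\om_r}\p/\p y_r$. Thus $\mu$
is a negative multiple of $\om_r$ and $\mu+\om_r$ is dominant. So $\mu=-\om_r$,
which proves \eqref{vertex}.

The only dominant weight $\preceq0$ is $0$. Hence \eqref{vertex} implies that
$\ep(y_r)=1$ and that $\ep$ is locally nilpotent. Put $z_r=y_r$ and
\[
z_j=\sum_{n\ge0}\frac{(-y_r)^n}{n!}\,\ep^n(y_j)\qquad(j\ne r).
\]
These functions have the stated triangular form, and $\ep(z_j)=\delta_{jr}$.
The last assertion is \eqref{main} written in the coordinates $z$.
\end{proof}

We call $r$ the \emph{node} of the solution $\ep$.

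\section{Polynomial unity vector fields}\label{sec4}

\subsection{An obstruction}

Let $\ep$ be a polynomial solution of \eqref{main} with node $k$, and let $z_j$
be the coordinates of Proposition \ref{prop-vertex}. Let $J$ be a connected set
of nodes that does not contain $k$ and is adjacent to $k$. For $j\in J$ put
\[
\delta_j=-(\bar\om_j,\al_k^\vee)=(\om_j^\perp,\al_k^\vee)>0 .
\]
The projection $\bar\al_k^\vee$ of $\al_k^\vee$ to $V_J$ is a coweight of
$R_J$. Its class modulo coroots defines an automorphism $\zeta$ of the
fundamental alcove of $R_J$, and hence of the affine Dynkin diagram of $R_J$.
The order of $\zeta$ is the least common denominator of the $\delta_j$. In what
follows a multiple bond counts as one edge.

\begin{lem}\label{lem-edges}
The affine Dynkin diagram of $R_J$ has a proper $\zeta$-stable subdiagram with
at least $\#\{j\in J:\delta_j>1\}$ edges.
\end{lem}

\begin{proof}
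\emph{Step 1: a filtration.} Take $v=\sum_{i\notin J}\om_i$. By \eqref{lead}
and the triangular form of the $z_j$,
\[
z_i^v=\ee^{(\om_i,\xi)}\quad(i\notin J),\qquad
z_j^v=\ee^{(\om_j^\perp,\xi)}\,\bar z_j\quad(j\in J).
\]
Here the $\bar z_j$ are obtained from the $\bar y_j$ by a triangular change, so
they are global coordinates on $V_{J,\C}/W_a(R_J)$. Let $o$ be their common
zero, and let $\mm$ be the maximal ideal of germs at $o$. For a germ $f$, let
$\ord f$ be the least degree of a monomial in its Taylor series, where
$\deg\bar z_j=\delta_j$.

Let $\bar G$ be the analogue of $G$ for $V_J$. For $i,j\in J$ we have
\[
G(dz_i^v,dz_j^v)=\ee^{(\om_i^\perp+\om_j^\perp,\xi)}
\Big(\bar G(d\bar z_i,d\bar z_j)
+(\om_i^\perp,\om_j^\perp)\,\bar z_i\bar z_j\Big).
\]
A monomial $\prod_{m\in J}\bar z_m^{\nu_m}$ in the bracket comes from a
monomial $z^\nu$ of $G(dz_i,dz_j)$ with
$\nu^\perp=\om_i^\perp+\om_j^\perp$. The exponent of $z_k$ in $z^\nu$ is
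\[
(\nu,\al_k^\vee)=\delta_i+\delta_j-\sum_{m\in J}\nu_m\delta_m ,
\]
and it is at most $1$ by Proposition \ref{prop-vertex}. Consequently, for all
germs $f$ and $f'$,
\begin{equation}\label{order}
\ord\bar G(df,df')\ge\ord f+\ord f'-1 .
\end{equation}

\emph{Step 2: the stabilizer of $o$.} The function $z_j^v$ is invariant under
translation by $2\pi\ii\al_k^\vee$. So translation by $2\pi\ii\bar\al_k^\vee$
multiplies $\bar z_j$ by $\ee^{-2\pi\ii\delta_j}$, and therefore fixes $o$.

Represent $o$ by $2\pi\ii(x'+\ii x'')$, with $x',x''\in V_J$ and $x'$ in the
closed alcove. Then $\zeta$ fixes $x'$. The walls through $x'$ thus form a
proper $\zeta$-stable subdiagram $S$, and they generate the stabilizer of $x'$.
The stabilizer $W_o$ of our representative is the subgroup that fixes $x''$ as
well. It is a parabolic subgroup, so its diagram $S_0$ is a subdiagram of $S$.

\emph{Step 3: local coordinates.} Near $o$ we use as coordinates linear
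functions on the fixed space of $W_o$, together with homogeneous basic
invariants $I_{c,1},I_{c,2},\dots$ of each irreducible factor $W_c$ of $W_o$.
We take $I_{c,1}$ to be the squared norm; the other $I_{c,i}$ have degree
greater than $2$.

Let $\ord f>1$. By \eqref{order}, the derivation $X_f=\bar G(df,d\,\cdot\,)$
strictly raises the order. So it preserves $\mm$ and is nilpotent on
$\mm/\mm^2$. The first property means that the linear part of $f$ does not
involve the coordinates on the fixed space.

Let $a_c$ be the coefficient of $I_{c,1}$ in $f$. We have
$\bar G(dI_{c,1},dI_{c,i})=2(\deg I_{c,i})I_{c,i}$. For $m>1$, the function
$\bar G(dI_{c,m},dI_{c,i})$ is a $W_c$-invariant of degree greater than
$\deg I_{c,i}$. Hence $X_f$ acts on the span of the $I_{c,i}$ in $\mm/\mm^2$ by
a triangular matrix with diagonal entries $2a_c\deg I_{c,i}$. Nilpotency gives
$a_c=0$.

Thus the classes in $\mm/\mm^2$ of the $\bar z_j$ with $\delta_j>1$ lie in the
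span of the $I_{c,i}$ with $i\ge2$. These classes are independent. The span has
dimension $\sum_c(\operatorname{rank}W_c-1)$, which is the number of edges of
$S_0$. So $S$ has the required property.
\end{proof}

\begin{prop}\label{prop-nodes}
Let $\ep$ be a polynomial solution of \eqref{main} with node $k$. Then $k$ is
maximal, or $R=F_4$ and $k\in\{1,4\}$. If $k$ is maximal, then $\ep$ is a
linear combination with constant coefficients of the $\p/\p y_j$ with
$d_j=d_k$.
\end{prop}

\begin{proof}
The table lists all the other pairs $(R,k)$, with a choice of $J$. In it
$n_1=\#\{j:\delta_j>1\}$, and $n_2$ is the largest number of edges in a proper
$\zeta$-stable subdiagram.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c}
$(R,k)$ & $R_J$ & $\delta_j$ & $n_1$ & $n_2$\\ \hline
$(G_2,1)$ & $A_1$ & $\frac32$ & 1 & 0\\
$(B_l,l)$ with $l\ge3$; $(F_4,3)$ & $A_2$ & $\frac23,\frac43$ & 1 & 0\\
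$(D_l,l-1)$, $(D_l,l)$ with $l\ge5$ & $A_4$ &
 $\frac35,\frac65,\frac45,\frac25$ & 1 & 0\\
$(E_l,2)$, $(E_l,3)$, $(E_l,5)$ & $A_4$ &
 $\frac35,\frac65,\frac45,\frac25$ & 1 & 0\\
$(E_l,1)$, $(E_l,6)$ & $D_5$ & $\frac12,1,\frac32,\frac34,\frac54$ & 2 & 1\\
$(E_7,7)$, $(E_8,7)$ & $E_6$ & $\frac23,1,\frac43,2,\frac53,\frac43$ & 4 & 3\\
$(E_8,8)$ & $E_7$ & $1,\frac32,2,3,\frac52,2,\frac32$ & 6 & 6
\end{tabular}
\end{center}
For $R_J=A_2$, the set $J$ is the chain of two long roots next to $k$. For
$R_J=A_4$, it is a chain whose second node is the trivalent one. For $R_J=D_5$,
it is $\{2,\dots,6\}$ if $k=1$ and $\{1,\dots,5\}$ if $k=6$.

In type $A$ the automorphism $\zeta$ is transitive on the nodes, so $n_2=0$.
For $D_5$ it has order $4$, and its orbits are the four end nodes and the two
inner nodes. For $E_6$ it rotates the three arms. This gives the values of
$n_2$, and Lemma \ref{lem-edges} excludes all rows but the last.

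For $(E_8,8)$ we use the notation of the proof of that lemma. The automorphism
$\zeta$ is the flip of the affine $E_7$ diagram, and the only proper stable
subdiagram with six edges is $A_7$. So $S_0=A_7$. As coordinates at $o$ we take
the power sums $p_2,\dots,p_8$ in eight variables with sum zero. The six
$\bar z_j$ with $\delta_j\ge\frac32$ span the same subspace of $\mm/\mm^2$ as
$p_3,\dots,p_8$. Hence there is an $f$ with $\ord f\ge\frac32$ and
$f\equiv p_3$ modulo $\mm^2$. Then $X_f(p_j)\equiv3j\,p_{j+1}$ for
$3\le j\le7$. So $X_f^5(f)$ is a non-zero multiple of $p_8$ modulo $\mm^2$. But
\eqref{order} gives $\ord X_f^5(f)\ge4$, and a germ of order greater than $3$
lies in $\mm^2$. This contradiction excludes $(E_8,8)$.

Finally, let $k$ be maximal and let $y^\nu\p/\p y_j$ occur in $\ep$. By
\eqref{vertex}, $(\nu,\om_k)\le d_j-d_k\le0$. Since $\nu$ is dominant, $\nu=0$
and $d_j=d_k$.
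\end{proof}

\subsection{The end nodes of $F_4$}

Let $R=F_4$ and $k\in\{1,4\}$. The roots with the same length as $\al_k$ form a
root system $R'$ of type $D_4$. Its highest root is $\om_k$, and this is the
fundamental weight $\om_2'$ of its central node. We write $y_j'$ for the basic
invariants of $R'$.

\begin{prop}\label{prop-F4}
The field $\ep=\p/\p y_2'$ is polynomial in $y_1,\dots,y_4$. The field
$\ee^{-d_k\tau}\ep$ is polynomial on $\M^{(k)}(F_4)$, and it is the unity of a
normalized structure on a Zariski open subset. Every polynomial solution of
\eqref{main} with node $k$ is a constant multiple of $\ep$.
\end{prop}

\begin{proof}
The group $W_a(R')$ is normal of finite index in $W_a(R)$. The latter fixes
$y_2'$ and permutes $y_1',y_3',y_4'$ up to sign. So $\ep$ is
$W_a(R)$-invariant, and it descends to a polynomial field in $y$.

By Corollary \ref{cor-max} for $R'$, the field $e=\ee^{-d_k\tau}\ep$ is the
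unity of a normalized structure for $(R',2)$. As in that corollary, the
structure is determined by $g$ and $e$. Both are $\tw^{(k)}(F_4)$-invariant,
because $\gamma\om_k\in Q^\vee$ and $\gamma d_k\in\Z$. Hence the structure
descends.

The squared lengths $2,6,3,1$ of the fundamental weights of $F_4$ are distinct,
so the node of $\ep$ is $k$. By \eqref{vertex}, $e(\ty_j)$ is a combination of
the functions $\ty^\nu\ee^{(\om_j-\om_k-\nu,\,\om_k)\tau}$ with
$\nu\preceq\om_j-\om_k$. The coefficient of $\tau$ lies in
$\gamma^{-1}\Z_{\ge0}$, so $e$ is polynomial.

Now let $\ep$ be any polynomial solution with node $k$. We apply the proof of
Lemma \ref{lem-edges} with $J$ the complement of $k$.
\begin{itemize}
\item For $k=1$ we have $R_J=C_3$ and $\delta=(\frac32,1,\frac12)$. The only
proper stable subdiagram with an edge is an $A_2$ of short roots.
\item For $k=4$ we have $R_J=B_3$ and $\delta=(1,2,\frac32)$. The only proper
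stable subdiagram with two edges is an $A_3$ of long roots.
\end{itemize}
In both cases $W_o$ contains no reflection in a root of $R'$.

The Jacobian of the $y_j$ is the Weyl denominator. So $\det G(dz_i,dz_j)$ is a
constant multiple of $\Delta'\Delta''$, where
\[
\Delta'=\prod_{\al\in R'}\big(1-\ee^{(\al,\xi)}\big),\qquad
\Delta''=\prod_{\al\in R\setminus R'}\big(1-\ee^{(\al,\xi)}\big).
\]
By Proposition \ref{prop-vertex}, this determinant has degree at most $5$ in
$z_k$. The roots $\al\in R'$ with $(\al,\om_k)>0$ have sum $5\om_k$. Hence, for
$v=\om_k$,
\[
(\Delta')^v=\pm\,\ee^{5(\om_k,\xi)}\prod_{\al\in R'\cap V_J}
\big(1-\ee^{(\al,\xi)}\big).
\]
The last product does not vanish at $o$, so the monomial $z_k^5$ occurs in
$\Delta'$. Therefore $\Delta''$ does not depend on $z_k$, that is,
$\ep(\Delta'')=0$.

The map $V_\C/W_a(R')\to V_\C/W_a(R)$ is branched only over $\Delta''=0$, and
$\ep$ is tangent to this divisor. So $\ep$ lifts to a polynomial solution for
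$R'$. Its node is the central one, since $D=(\om_2',\om_2')$. By Proposition
\ref{prop-nodes} it is a multiple of $\p/\p y_2'$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt3}]
Existence follows from Corollary \ref{cor-max} and Proposition \ref{prop-F4}.

Conversely, let $e=\ee^{-d_k\tau}\ep$ be the polynomial unity of a normalized
structure. Setting $\tau=0$, we see that $\ep$ is polynomial in $y$. It solves
\eqref{main} with $D=d_k$, so its node $r$ satisfies $|\om_r|=|\om_k|$. Up to a
constant, $e(\ty_r)=\ee^{(d_r-d_k)\tau}$. This is a polynomial on $\M$, so
$(\om_r,\om_k)\ge(\om_k,\om_k)$. By the Cauchy--Schwarz inequality, $r=k$.
Proposition \ref{prop-nodes} now gives the list of nodes.

For a maximal node in types $A,E,F,G$ we have $d_j<d_k$ for all $j\ne k$. So
uniqueness in these types follows from Propositions \ref{prop-nodes} and
\ref{prop-F4}.

In type $C_l$ we get $e=\sum_{j\ge k}c_j\,\p/\p\ty_j$ with constant $c_j$. The
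equation $\Lie_e^2g^{-1}=0$ for such fields is solved in the proof of
\cite[Theorem 3.4]{DSZZ}: the polynomial $\sum c_ju^{l-j}$ must be proportional
to $(u+2)^m(u-2)^{l-k-m}$ with $0\le m\le l-k$. These are the fields of that
paper.

For $B_l$ with $k\le l-1$, and for $D_l$ with $k\le l-2$, the field $e$ has
constant coefficients and annihilates the invariants $\ty_j$ of the spin nodes.
It therefore still has constant coefficients in the $C_l$ coordinates of
\cite[Section 4]{DSZZ}, and the previous case applies. The remaining maximal
nodes of $B_2$ and $D_4$ are equivalent to the node $1$ of $C_2$ and of $D_4$.
\end{proof}

\section{Frobenius manifold structures on Zariski open subsets}\label{sec5}

We now allow $\ep$ to have poles. The next lemma shows that every pole produces
a symmetry.

\begin{lem}\label{lem-poles}
Let $\ep$ be a rational solution of \eqref{main} on $T$, and let $Z$ be an
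irreducible component of its polar divisor. Then the preimage of $Z$ in $V_\C$
is a union of affine hyperplanes with a real normal vector. The orthogonal
reflection in each of them preserves $\ep$. Near a generic point of such a
hyperplane, $\ep$ descends to a holomorphic field on the quotient by this
reflection.
\end{lem}

\begin{proof}
Let $f=0$ be a reduced equation of $Z$.

\emph{Step 1: $G(df,df)$ does not vanish identically on $Z$.} Suppose that it
does. Then the gradient $\nabla f$ is tangent to $Z$, and along $Z$ the vector
$\nabla_{\nabla f}\nabla f=\frac12\nabla G(df,df)$ is proportional to
$\nabla f$. So the integral curves of $\nabla f$ in $Z$ are straight lines.
Through a smooth point $\xi_0$ of $Z$ we thus get a line $\xi_0+\C n$ in $Z$,
where $n=\nabla f(\xi_0)\neq0$. Its Zariski closure in $T$ is a coset of a
subtorus. The Lie algebra of this subtorus is defined over $\Q$, so it contains
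the complex conjugate $\bar n$. Hence $\bar n$ is tangent to $Z$ at $\xi_0$,
and $(n,\bar n)=0$, which is absurd.

\emph{Step 2: transversality.} Write $\ep=f^{-q}\ep_0$ with $q\ge1$, where
$\ep_0$ is generically regular and non-zero on $Z$. Choose a linear function
$x$ such that $\ep_0(x)$ does not vanish identically on $Z$. Evaluated on $dx$,
equation \eqref{main} reads
\[
-4\,\ep\big(G(d\ep(x),dx)\big)+2G(d\ep^2(x),dx)+2G(d\ep(x),d\ep(x))
=2D\,\ep(x)^2 .
\]
Suppose that $\ep_0$ is tangent to $Z$. Then $\ep$ raises the order of a pole
along $Z$ by at most $q$. So the first two terms and the right side have poles
of order at most $2q+1$. By Step 1, the third term has a pole of order exactly
$2q+2$. This is impossible, so $\ep_0$ is generically transversal to $Z$.

\emph{Step 3: the reflection.} Near a generic point of $Z$ we can now choose
coordinates $(\sigma,\theta_2,\dots,\theta_l)$ such that $Z=\{\sigma=0\}$,
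$\ep(\theta_a)=0$ and $\ep(s)=1$, where $s=\sigma^{q+1}$. By \eqref{main}, the
components of $G$ in the coordinates $(s,\theta)$ are polynomials in $s$ with
coefficients depending on $\theta$. So the map
\[
\iota:(\sigma,\theta)\mapsto(\ee^{2\pi\ii/(q+1)}\sigma,\ \theta)
\]
preserves both $G$ and $\ep$.

Being a local isometry of a constant metric, $\iota$ is affine. It fixes $Z$
pointwise and is not the identity. Hence $Z$ is locally a hyperplane, and by
Step 1 the map $\iota$ is the orthogonal reflection in it. Thus $q=1$, the
functions $(s,\theta)$ are coordinates on the quotient, and $\ep=\p/\p s$ is
holomorphic there. Finally, an irreducible hypersurface of $T$ that is locally
a hyperplane is a coset of a subtorus. So its normal vector can be taken real.
\end{proof}

\begin{prop}\label{prop-E}
Let $R=E_l$, and let $\ep\ne0$ be a $W$-invariant rational solution of
\eqref{main}. Then there is a positive integer $N$ such that
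$D=N^2(\om_4,\om_4)$, and $\ep$ is a constant multiple of the pull-back of
$\p/\p y_4$ by $\xi\mapsto N\xi$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group generated by $W_a$ and the reflections of Lemma
\ref{lem-poles}. It preserves $\ep$. We claim that
\begin{equation}\label{Gamma}
\Gamma=W\ltimes\tfrac{2\pi\ii}{N}Q^\vee
\end{equation}
for a positive integer $N$. If $\ep$ has no poles, this holds with $N=1$.

Otherwise the normal lines of the polar hyperplanes form a finite $W$-stable
set, which spans $V$. The linear parts of the elements of $\Gamma$ permute
these lines. They therefore form a finite reflection group of rank $l$ that
contains $W(E_l)$. This group is irreducible, and the groups of types $A,B,D$
have only reflection subgroups of classical type. So it equals $W$.

Hence the normal lines are exactly the root lines, and $\Gamma=W\ltimes L$ for
a group of translations $L$. The group $L$ permutes the finitely many polar
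divisors in $T$. An element of $L$ that preserves each of them pairs with every
root into $2\pi\ii\Z$. So $L$ contains $2\pi\ii Q^\vee$ with finite index.
Therefore $\{c\in\C:c\al^\vee\in L\}=\frac{2\pi\ii}N\Z$ for a positive integer
$N$, which is the same for all roots $\al$. Since $\Gamma$ is generated by
reflections, \eqref{Gamma} follows.

In the variable $N\xi$, the group $\Gamma$ becomes $W_a$. So $\ep$ descends to
a rational field on $V_\C/\Gamma\cong\C^l$. This field is holomorphic at the
images of the points where $\ep$ is holomorphic. By Lemma \ref{lem-poles}, it
is also holomorphic at the generic points of the images of the poles. It is
thus regular in codimension one, and hence polynomial. In the new variable it
solves \eqref{main} with $D/N^2$ in place of $D$. By Proposition
\ref{prop-nodes}, its node is $4$ and it is a multiple of $\p/\p y_4$. By
Proposition \ref{prop-vertex}, $D/N^2=(\om_4,\om_4)$.
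\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
Let $R=E_l$, and suppose that an admissible structure exists on a Zariski open
subset. By Lemma \ref{lem-eq} and Proposition \ref{prop-E},
\[
(\om_k,\om_k)(\om_4,\om_4)=(\kappa N)^{-2}
\]
is the square of a rational number. For $k=1,\dots,l$ the left side takes the
values
\[
\begin{array}{ll}
E_6:& 8,\ 12,\ 20,\ 36,\ 20,\ 8;\\
E_7:& 24,\ 42,\ 72,\ 144,\ 90,\ 48,\ 18;\\
E_8:& 120,\ 240,\ 420,\ 900,\ 600,\ 360,\ 180,\ 60.
\end{array}
\]
Only the entries with $k=4$ are squares. For $k=4$ we get $1/\kappa=\pm Nd_4$,
and Proposition \ref{prop-E} gives the stated form of the unity.

It remains to prove existence in the cases not covered by Main Theorem
\ref{mt3}. To each of them we assign a pair $(R',k')$ with $k'$ maximal:
\[
(B_l,l),\ (D_l,l-1),\ (D_l,l)\to(C_l,l),\qquad (F_4,3)\to(F_4,2),\qquad
(G_2,1)\to(G_2,2).
\]
The reduction to $C_l$ is taken from \cite[Section 4]{DSZZ}. In each case there
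is a similarity $\Phi:V\to V'$ that conjugates $W$ into $W'$, maps $Q^\vee$
into the rational span of the coroots of $R'$, and satisfies
$\Phi\om_k=c\,\om'_{k'}$ with $c\in\Q$. In the first three cases $\Phi$ is the
identity or a change of sign of one coordinate. In the last two it identifies
the dual root system $R^\vee$ with $R'$.

For a sufficiently divisible $N$, the map
$(\xi,\tau)\mapsto(N\Phi\xi,Nc\tau)$ conjugates $\tw^{(k)}(R)$ into
$\tw^{(k')}(R')$. It therefore induces a dominant rational map of the orbit
spaces. It pulls back the metric \eqref{metric} of $R'$ to a constant multiple
of that of $R$. We pull back the structure of Corollary \ref{cor-max} and
divide $\eta$ by this constant. The result is an admissible structure on a
Zariski open subset of $\M^{(k)}(R)$.
\end{proof}

\section{Concluding remarks}

For $F_4$ and $G_2$ the question of \cite{DZ,Sl} has a positive answer at every
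node, although at the nodes $(F_4,3)$ and $(G_2,1)$ no normalized structure has
a polynomial unity. For the $18$ non-trivalent nodes of $E_6$, $E_7$ and $E_8$
the answer on the orbit space itself is negative, whatever the scale of the
Euler field. At these nodes the structures of Main Theorem \ref{mt1} exist, and
they are necessarily multivalued on $\M$.

We have not computed the degree of the covering in Main Theorem \ref{mt1}, nor
the potentials in closed form. Non-standard choices of the roots $\beta_i$ in
Section \ref{sec2} give further structures, whose degrees $\tilde d_a$ are read
off from the eigenvalues of $w$. It is natural to ask whether every semisimple
admissible structure on a covering, with all $\tilde d_a$ in $(0,1)$, comes
from a Hurwitz space of this kind. That would be an affine counterpart of
Dubrovin's conjecture on algebraic Frobenius manifolds.

\begin{thebibliography}{99}

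\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5
et 6, Hermann, Paris, 1968.

\bibitem{Br} A. Brini, \emph{$E_8$ spectral curves}, Proc. Lond. Math. Soc.
\textbf{121} (2020), 954--1032.

\bibitem{BvG} A. Brini and K. van Gemst, \emph{Mirror symmetry for extended
affine Weyl groups}, J. \'Ec. polytech. Math. \textbf{9} (2022), 907--957.

\bibitem{BvG2} A. Brini and K. van Gemst, \emph{The Saito determinant for
extended affine Weyl discriminant strata}, arXiv:2608.26817.

\bibitem{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group},
Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{DLM} T. Douvropoulos, J. B. Lewis and A. H. Morales, \emph{Hurwitz
numbers for reflection groups II: Parabolic quasi-Coxeter elements},
arXiv:2209.00066.

\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

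\bibitem{DSZZ} B. Dubrovin, I. A. B. Strachan, Y. Zhang and D. Zuo,
\emph{Extended affine Weyl groups of BCD-type: their Frobenius manifolds and
Landau--Ginzburg superpotentials}, Adv. Math. \textbf{351} (2019), 897--946;
arXiv:1510.08690.

\bibitem{DZ} B. Dubrovin and Y. Zhang, \emph{Extended affine Weyl groups and
Frobenius manifolds}, Compositio Math. \textbf{111} (1998), 167--219.

\bibitem{JLTZ} L. Jiang, S.-Q. Liu, Y. Tian and Y. Zhang, \emph{Generalized
Frobenius manifold structures on the orbit spaces of affine Weyl groups I, II},
arXiv:2506.13656 and arXiv:2602.21532.

\bibitem{Lo} E. Looijenga, \emph{Invariant theory for generalized root
systems}, Invent. Math. \textbf{61} (1980), 1--32.

\bibitem{Ma} J. Ma, \emph{On orbifold quantum cohomology of foldings of $ADE$
resolutions}, arXiv:2607.11766.

\bibitem{RW} M. Romagny and S. Wewers, \emph{Hurwitz spaces}, S\'emin. Congr.
\textbf{13}, Soc. Math. France, 2006, 313--341.

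\bibitem{Sl} P. Slodowy, \emph{A remark on a recent paper by B. Dubrovin and
Y. Zhang}, preprint, 1997.

\bibitem{Wi} K. Wirthm\"uller, \emph{Torus embeddings and deformations of
simple singularities of space curves}, Acta Math. \textbf{157} (1986),
159--241.

\end{thebibliography}
\end{document}
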